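# A hidden screw symmetry and non-round critical unknots of tangent-point energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subcritical tangent-point energy has infinitely many unknotted critical points in $\mathbb R^3$ besides the round circle. This covers the classical energies $\mathrm{TP}_q$ for all $q>2$ and the generalized energies $\mathrm{TP}^{(p,q)}$ for all $q>1$ and $q+2<p<2q+1$. Hence none of their gradient flows untangles every unknot. The proof combines an energy barrier for screw-symmetric periodic curves with Smith theory.

## 1 Introduction

Self-repulsive energies are designed to deform a tangled curve into a simple one without changing its knot type. The subject goes back to O'Hara [18] and to Freedman, He and Wang [12]. Here we consider the tangent-point energies, studied by Gonzalez and Maddocks [15] and by Strzelecki and von der Mosel [21], in the generalized form of Blatt and Reiter [3]. For a regular curve $\gamma:\mathbb T=\mathbb R/\mathbb Z\to\mathbb R^3$, set

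$$
\mathrm{TP}^{(p,q)}(\gamma)=\iint_{\mathbb T^2}e_\gamma(s,t)\,dt\,ds,\qquad
e_\gamma(s,t)=\frac{|P^\perp_{\gamma'(s)}(\gamma(t)-\gamma(s))|^q}{|\gamma(t)-\gamma(s)|^p}\,|\gamma'(s)|\,|\gamma'(t)| .
$$

Here $P_v^\perp$ is the orthogonal projection onto $v^\perp$. The choice $p=2q$ gives a multiple of the classical energy $\mathrm{TP}_q$.

Much is known about global minimizers. Round circles minimize most O'Hara energies at fixed length [1]. Döhrer and Dohmen [8] proved the same, with uniqueness, for $\mathrm{TP}^{(p,q)}$ in a wide range of parameters. Dohmen and von der Mosel [9] treated hypersurfaces.

To untangle unknots by a gradient flow one needs more: the circle must be the only *critical* unknot. An energy with this property would offer a variational proof of the Smale conjecture, established by Hatcher [16]. This hope is one of the main motivations of the field; see the introductions of [4] and [20]. Palais–Smale conditions have been developed for several knot energies [11], and tangent-point flows are used to untangle curves numerically [22].

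In nontrivial knot classes, critical points can be found by minimizing among symmetric curves and applying Palais's principle [19]; see [2, 6, 14, 17]. For the unknot this method meets an obstacle. By Freedman and Luo [13], a symmetric unknot is equivariantly isotopic to a round circle, so symmetry produces no new isotopy class in which to minimize.

We show that the circle is nevertheless not the only critical unknot, for any subcritical choice of exponents.

### 1.1 Main Results

Throughout the paper,

$$q>1,\qquad q+2<p<2q+1,\qquad \alpha:=p-q>2,$$

and $\mathrm{TP}=\mathrm{TP}^{(p,q)}$. The energy space is $W=W^{(p-1)/q,q}$, which embeds into $C^1$. A *knot* is an injective regular closed curve of class $W$. With $\mathcal L$ denoting length, $\mathcal L^{\alpha-2}\,\mathrm{TP}$ is scale invariant. A knot is *critical* if the first variation of this functional vanishes in every direction in $W$. Equivalently, it is critical for $\mathrm{TP}$ at fixed length.

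**Theorem 1.1 (Non-round critical unknots).** *There are $N_0$ and $0<c_*<C_*$, depending only on $p$ and $q$, with the following property. For every $N\ge N_0$ there is a critical unknot $\gamma_N:\mathbb T\to\mathbb R^3$, parametrized by arc length and invariant under a rotation of order $N$, such that*

$$c_*N^{\alpha-1}\le \mathrm{TP}(\gamma_N)\le C_*N^{\alpha-1}.$$

*In particular, there are infinitely many pairwise non-similar critical unknots.*

For $q=2$ these curves are smooth by [3, Theorem 1.5]. They are stationary for every gradient flow at fixed length, whatever metric defines the gradient. The obstruction also applies to deformations that are not gradient flows.

**Theorem 1.2 (No monotone untangling).** *Let $\mathcal U$ be the space of unit-speed unknots $\mathbb T\to\mathbb R^3$ with the $C^1$-topology. There is no homotopy $H_\lambda:\mathcal U\to\mathcal U$, $0\le\lambda\le1$, such that*

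- *$H_0$ is the identity and $H_1$ takes values in the round circles;*
- *$H_\lambda$ commutes with rotations of $\mathbb R^3$ and with translations of $\mathbb T$;*
- *$\mathrm{TP}(H_\lambda\gamma)\le\mathrm{TP}(\gamma)$ for all $\lambda$ and $\gamma$.*

We do not claim that the $\gamma_N$ are local minimizers, and we do not treat the scale-invariant case $p=q+2$.

Both theorems rest on a statement about periodic curves. Consider the injective regular $C^1$-curves $\gamma:\mathbb R\to\mathbb R^3$ with

$$\gamma(t+1)=\gamma(t)+he_3\quad\text{for some }h=h(\gamma)>0 .$$

They form an open subset of a Banach space. Call $\gamma$ *trivial* if it lies in the path component of the line $t\mapsto te_3$. Let $\mathcal K$ be the space of trivial unit-speed curves modulo translations, with the $C^1$-topology, and put

$$\mathcal E(\gamma)=\int_0^1\!\!\int_{\mathbb R}e_\gamma(s,t)\,dt\,ds,\qquad \mathcal K^b=\{\gamma\in\mathcal K:\mathcal E(\gamma)\le b\}.$$

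**Theorem 1.3 (Topology of sublevel sets).** *For some $b>0$, the set $\mathcal K^b$ has nonzero reduced Čech cohomology with coefficients in $\mathbb Z/2$.*

Periodic curves can be invariant under screw motions, which closed curves in $\mathbb R^3$ cannot. We construct a trivial screw-symmetric curve that cannot be straightened symmetrically without a large increase in energy. Smith theory turns this into a cohomology class of $\mathcal K^b$. Bending the curves into large closed rings destroys the screw symmetry, but the class survives and forces a critical point.

Section 2 collects the estimates and the topological tools. Section 3 establishes the barrier and proves Theorem 1.3. Section 4 treats the bending, and Section 5 proves Theorems 1.1 and 1.2.

## 2 Preliminaries

Constants $c,C>0$ depend only on $p$ and $q$ unless a subscript indicates otherwise. For a curve with domain $D=\mathbb R$ or $D=\mathbb R/N\mathbb Z$, write

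$$E(I,J)=\int_I\int_J e_\gamma(s,t)\,dt\,ds,\qquad [\gamma']_I^q=\iint_{I^2}\frac{|\gamma'(s)-\gamma'(t)|^q}{|s-t|^\alpha}\,dt\,ds .$$

The latter is the seminorm of $W$ on $I$. We often use the bound

$$e_\gamma(s,t)\le|\gamma'(s)||\gamma'(t)|\,|\gamma(t)-\gamma(s)|^{-\alpha}.\tag{2.1}$$

The first lemma is a local form of estimates from [3, 21].

**Lemma 2.1.** *There are $\varepsilon_0,c_0>0$ such that every injective unit-speed $C^1$-curve has the following properties.*

*(i) If $I$ is a compact interval with $|I|^{\alpha-2}E(I,I)\le\varepsilon_0$, then*

$$[\gamma']_I^q\le CE(I,I),\qquad \operatorname{osc}_I\gamma'\le C\big(|I|^{\alpha-2}E(I,I)\big)^{1/q}\le\tfrac1{20}.$$

*(ii) If $|\gamma(s)-\gamma(t)|\le\delta$ and $\operatorname{dist}_D(s,t)>4\delta$, then*

$$E([s-4\delta,s+4\delta],D)\ge c_0\delta^{2-\alpha}.$$

*Proof.* (i) Suppose first that $\operatorname{osc}_I\gamma'\le1$. For $s<t$ in $I$, the unit chord $\varphi$ from $\gamma(s)$ to $\gamma(t)$ makes an acute angle with both tangents. Hence

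$$|\gamma'(s)-\gamma'(t)|\le\sqrt2\,\big(|P^\perp_{\gamma'(s)}\varphi|+|P^\perp_{\gamma'(t)}\varphi|\big).$$

Since $|\gamma(s)-\gamma(t)|\le|s-t|$, this gives the first estimate. Morrey's inequality $\operatorname{osc}_I\gamma'\le C|I|^{(\alpha-2)/q}[\gamma']_I$ gives the second if $\varepsilon_0$ is small. If the oscillation on $I$ exceeded $1$, we could apply this to a subinterval with oscillation exactly $1$, a contradiction.

(ii) Let $I=[s-4\delta,s+4\delta]$. We may assume that (i) applies to $I$, since otherwise the claim holds. Let $s'\in I$ minimize the distance to $\gamma(t)$, and let $d\in(0,\delta]$ be this distance. Then $|\gamma(s')-\gamma(s)|\le2\delta$, so $|s'-s|<3\delta$ by (i). Consequently $\gamma'(s')\perp\gamma(t)-\gamma(s')$. For $|u-s'|\le d/10$ and $|v-t|\le d/10$ we obtain

$$|P^\perp_{\gamma'(u)}(\gamma(v)-\gamma(u))|\ge d/2,\qquad|\gamma(v)-\gamma(u)|\le2d .$$

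Integrating gives $E(I,D)\ge cd^{2-\alpha}\ge c\delta^{2-\alpha}$. ∎

Next we introduce closed curves. Fix $N\ge3$, let

$$o(t)=\tfrac N{2\pi}\big(\cos\tfrac{2\pi t}N,\,0,\,\sin\tfrac{2\pi t}N\big),$$

and let $Q$ be the rotation about the $x_2$-axis with $o(t+1)=Qo(t)$. Consider the injective regular $C^1$-curves $\eta:\mathbb R/N\mathbb Z\to\mathbb R^3$ with $\eta(t+1)=Q\eta(t)$, and let $\mathcal O_N$ be the path component of $o$. Its elements are unknotted, and by injectivity they miss the $x_2$-axis. Set

$$F(\eta)=\frac1N\Big(\frac{\mathcal L(\eta)}N\Big)^{\alpha-2}\mathrm{TP}(\eta).$$

Define $\nu(\eta)$ in three steps: scale $\eta$ to length $N$, reparametrize it by arc length starting at $t=0$, and rotate about and translate along the $x_2$-axis until the initial point lies on the positive $x_1$-axis. The map $\nu:\mathcal O_N\to\mathcal O_N$ is continuous in $C^1$ and preserves $F$. Put

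$$\mathcal Y_N=\nu(\mathcal O_N),\qquad\mathcal Y_N^b=\{\eta\in\mathcal Y_N:F(\eta)\le b\}.$$

On $\mathcal Y_N$ we have $F=E([0,1],\mathbb R/N\mathbb Z)$.

**Lemma 2.2.** *For every $b>0$ there is $c_b>0$, independent of $N$, such that all curves in $\mathcal K^b$ and $\mathcal Y_N^b$ satisfy*

$$|\gamma(s)-\gamma(t)|\ge c_b\operatorname{dist}_D(s,t).\tag{2.2}$$

*Both sets are compact in $C^1$, and $\mathcal Y_N^b$ is bounded in $W$.*

*Proof.* We have $E(I,D)\le b$ whenever $|I|\le1$. Lemma 2.1(ii) therefore provides $\delta_b\in(0,\frac18)$ with

$$|\gamma(s)-\gamma(t)|\ge\min\{\delta_b,\tfrac14\operatorname{dist}_D(s,t)\}.$$

Take $t=s+1$. In the periodic case this gives $h\ge\delta_b$. In the closed case it shows that the distance from the axis is at least $\delta_bN/2\pi$. In both cases

$$|\gamma(s+j)-\gamma(s)|\ge\tfrac2\pi\delta_b|j|$$

for integers $j$, with $|j|\le N/2$ in the closed case. These bounds imply (2.2).

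Lemma 2.1(i) gives uniform bounds for the local $W$-seminorms and for the Hölder seminorm of $\gamma'$. Every sequence thus has a $C^1$-convergent subsequence. The limit is injective by (2.2) and has energy at most $b$ by Fatou's lemma. It lies in the correct path component, because the path components of an open subset of a Banach space are relatively closed. ∎

We write $\check H^*$ for Čech cohomology with coefficients in $\mathbb Z/2$. Besides homotopy invariance, we need two classical facts.

**Theorem 2.3.** *Let $X$ be a compact metric space.*

*(i) (Continuity [10, Chapter X].) If $X_1\supset X_2\supset\cdots$ are compact subsets of $X$, then $\check H^*(\bigcap X_j)=\varinjlim\check H^*(X_j)$.*

*(ii) (Smith's inequality [5, Chapter III, §7].) If a finite $2$-group $G$ acts continuously on $X$ with fixed point set $X^G$, then $\dim\check H^*(X^G)\le\dim\check H^*(X)$.*

In [5], part (ii) is proved for groups of prime order acting on finitistic spaces, a class that contains all compact spaces. The statement for $2$-groups follows by induction, using a central subgroup of order two.

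## 3 A barrier for screw-symmetric curves

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. For a given pitch $h>0$, let

$$S_\beta(\zeta,z)=\Big(e^{i\beta}\zeta,\ z+\frac{h\beta}{2\pi}\Big),\qquad\sigma(\zeta,z)=(\bar\zeta,-z).$$

Note that $\sigma S_\beta=S_{-\beta}\sigma$. Let $n\ge32$ be a power of two, put $\theta=2\pi/n$, and let $M\ge4$ be an integer.

Represent each element of $\mathcal K$ by the translate for which $\gamma(t)-hte_3$ has mean zero, and use the pitch $h=h(\gamma)$. The maps

$$\gamma\mapsto S_\theta\gamma(\cdot-1/n),\qquad\gamma\mapsto\sigma\gamma(-\,\cdot)$$

generate an action of the dihedral group $G$ of order $2n$. They preserve $\mathcal E$. They fix the line, so they also preserve triviality. The fixed points are the curves with

$$\gamma(t+1/n)=S_\theta\gamma(t),\qquad\gamma(-t)=\sigma\gamma(t).\tag{3.1}$$

We call these curves *symmetric*, and we call $\gamma|_{[0,1/(2n)]}$ the *fundamental arc*. It runs from height $0$ to height $h/(2n)$.

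### 3.1 The lower bound

Consider the half-strip of a helicoid

$$\Pi=\{S_\beta(x,0):\ x\in(-\infty,0],\ \ 2\pi M\le\beta\le2\pi M+\theta/2\}.$$

It lies at heights at least $Mh$. Its boundary consists of two horizontal rays and a segment of the vertical axis.

**Lemma 3.1.** *There is $c_1>0$, independent of $M$ and $n$, such that every symmetric curve whose fundamental arc meets $\partial\Pi$ satisfies*

$$\mathcal E(\gamma)\ge c_1M^{\alpha-2}n^{2\alpha-2}.$$

*Proof.* The half-turn $S_{j\theta}\sigma$ fixes the line $\ell_j=S_{j\theta/2}(\mathbb R\times\{0\})$. By (3.1), it maps $\gamma(t)$ to $\gamma(j/n-t)$. Injectivity shows that $\gamma(t)\in\ell_j$ only for $t=j/(2n)$. The two rays of $\partial\Pi$ lie in $\ell_{2Mn}$ and $\ell_{2Mn+1}$, so the fundamental arc misses them.

The arc therefore meets the vertical axis at a point $\gamma(s_0)$ of height at least $Mh$. Since the arc has length $1/(2n)$, we get

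$$h\le\frac1{2nM}.$$

For $|s-s_0|\le h$, the point $\gamma(s)$ is within distance $h$ of the axis. Hence

$$|\gamma(s+1/n)-\gamma(s)|\le\frac{(2\pi+1)h}{n}\le\delta:=\frac{8h}n,\qquad 4\delta<\frac1n .$$

Divide $[s_0-h,s_0+h]$ into $n/32$ intervals of length $8\delta$, and apply Lemma 2.1(ii) at each midpoint. Since $2h\le1/n$, symmetry gives

$$\mathcal E(\gamma)\ge n\,E([s_0-h,s_0+h],\mathbb R)\ge\frac{n^2}{32}\,c_0\,\delta^{2-\alpha}.$$

The claim follows from $\delta\le4/(Mn^2)$. ∎

If the fundamental arc misses $\partial\Pi$, let $\iota(\gamma)\in\mathbb Z/2$ be its intersection number with $\Pi$ modulo two. The endpoints of the arc never lie on $\Pi$, and scaling by $1/h$ makes $\Pi$ independent of $\gamma$. Thus $\iota$ is locally constant where it is defined. It vanishes for the straight line.

### 3.2 A trivial curve behind the barrier

We construct a curve with $\iota=1$ whose energy lies below the bound of Lemma 3.1. Its fundamental arc climbs to the height of $\Pi$, circles the axis there at a safe distance, and comes back down.

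Take $h=1/M$. Choose smooth real functions $Z,\Psi,r$ on $\mathbb R$ as follows, with $Z$ and $\Psi$ independent of $M$.

- $Z$ is odd, $Z(1-u)=Z(u)$, $Z'>0$ on $[0,\frac16)$, and $Z=1$ on $[\frac16,\frac12]$.
- $\Psi$ is odd, $\Psi(1-u)=2\pi-\Psi(u)$, $\Psi=0$ on $[0,\frac13]$, and $\Psi'>0$ on $(\frac13,\frac12]$.
- $r$ is even, $1$-periodic and strictly decreasing on $[0,\frac12]$. Moreover $|r'|\le6$, and $r(u)=4-6u$ on $[\frac1{12},\frac12-h^\alpha]$.

Define

$$\omega(u)=\big(r(u)e^{i\Psi(u)},\,Z(u)\big),\qquad\Gamma_n(u)=S_{\theta u/2}\,\omega(u).$$

The curve $\omega$ has period $2$. We have $1\le r\le4$ and $c\le|\omega'|\le C$, with constants independent of $M$. The essential property is

$$r(u)\ge2\ \Rightarrow\ e^{i\Psi(u)}=1,\qquad\qquad r(u)\le3\ \Rightarrow\ Z(u)=\pm1\in h\mathbb Z.\tag{3.2}$$

Moreover, $\Gamma_n(u+2)=S_\theta\Gamma_n(u)$ and $\Gamma_n(-u)=\sigma\Gamma_n(u)$. In particular, $\Gamma_n(u+2n)=\Gamma_n(u)+he_3$.

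**Lemma 3.2.** *After scaling and reparametrization by arc length, $\Gamma_n$ is a symmetric curve $\gamma_*\in\mathcal K$ with $\iota(\gamma_*)=1$.*

*Proof.* Let $X(\zeta,z)=(i\zeta,h/2\pi)$ be the generator of $S_\beta$. For $0\le\lambda\le1$, replace $\omega$ by

$$\omega_\lambda=\big((1-\lambda)re^{i\Psi}+\lambda r,\ Z\big).$$

Points of $\omega_\lambda$ at distance at least $2$ from the axis lie in the half-plane $\{\zeta>0\}$. The other points lie in the planes $\{z=\pm1\}$. Correspondingly, $\omega_\lambda'$ is parallel to that half-plane or is horizontal. In either case $\omega'_\lambda+\frac\theta2X\ne0$, so $u\mapsto S_{\theta u/2}\omega_\lambda(u)$ is regular.

This curve is also injective. A double point means that

$$\omega_\lambda(u)=S_\beta\omega_\lambda(u'),\qquad\beta=\theta(u'-u)/2 .$$

The two points of $\omega_\lambda$ then have the same distance from the axis. Comparing angles if this distance is at least $2$, and heights otherwise, gives $\beta\in2\pi\mathbb Z$. Hence $u'-u\in2n\mathbb Z$ and $\omega_\lambda(u')=\omega_\lambda(u)$. The translation $S_\beta$ thus has a fixed point, so $\beta=0$.

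The curve $\omega_1$ lies in the half-plane $\{\zeta>0\}$. Contract it there linearly to the point $(1,0)$. The same argument shows that the associated periodic curves remain regular and injective. The result is a helix, which shrinks to the line. Thus $\gamma_*$ is trivial.

The fundamental arc corresponds to $u\in[0,1]$. If $\Gamma_n(u)\in\Pi$, then $\Psi(u)$ is within $\theta/2$ of $\pi$, so $Z(u)=1$. The function $\arg\zeta-2\pi z/h$ is invariant under $S_\beta$ and equals $\pi$ modulo $2\pi$ on $\Pi$. On the part of the arc where $Z=1$, it equals $\Psi(u)$ modulo $2\pi$. The only intersection is therefore at $u=\frac12$. It is an interior point of $\Pi$, and it is transversal because $\Psi'(\frac12)>0$. ∎

**Lemma 3.3.** *There is $C_1$, independent of $M$, such that for each $M$ and all sufficiently large $n$,*

$$\mathcal E(\gamma_*)\le C_1n^{2\alpha-2}.$$

*Proof.* Put $V_n(u)=\int_{\mathbb R}e_{\Gamma_n}(u,u')\,du'$. One period of $\Gamma_n$ has length at most $Cn$ and energy $2n\int_0^1V_n$. By scaling, it suffices to prove

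$$\limsup_{n\to\infty}\ n^{1-\alpha}\int_0^1V_n(u)\,du\le C\tag{3.3}$$

with $C$ independent of $M$.

Fix $M$. For large $n$, the curves $\Gamma_n$ have uniformly bounded first and second derivatives, and their speed is bounded below. Hence, for a small $v_0=v_0(M)$, we have $e_{\Gamma_n}\le C_M|u'-u|^{2q-p}$ when $|u'-u|\le v_0$. Since $2q-p>-1$, this part of $V_n(u)$ is $O_M(1)$, and we discard it.

For the rest we use (2.1). Write

$$u'-u=v+2j+2nl,\qquad |v|\le1,\quad -n/2\le j<n/2,\quad l\in\mathbb Z,$$

with $j$ an integer, and set $\beta=\theta(j+v/2)$. Then $|\beta|\le4$, and

$$\Delta:=|\Gamma_n(u')-\Gamma_n(u)|=\big|S_\beta\big(\omega(u+v)+lhe_3\big)-\omega(u)\big|.$$

Let $d_l(v)=|\omega(u+v)+lhe_3-\omega(u)|$.

*Step 1: a uniform bound.* We claim that

$$\Delta\ge c_M\big(|\beta|+d_l(v)\big).\tag{3.4}$$

Since $\Delta\ge d_l(v)-5|\beta|$, it is enough to show $\Delta\ge c_M|\beta|$. We use (3.2). If both radii are at least $2$, the angles differ by $\beta$. If both are at most $3$, the heights differ by $h\beta/2\pi$ modulo $h$. In the remaining case the radii differ by at least $1$. This proves (3.4).

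We have $d_l\ge|l|h-2$, so the terms with $|l|>4M$ contribute $O_M(n)$ to $V_n(u)$. Since $\omega$ is a closed immersed curve,

$$\int_{-1}^1(a+d_l(v))^{-\alpha}\,dv\le C_Ma^{1-\alpha}\qquad\text{for }a>0.$$

For $|l|\le4M$, each $j\neq0$ therefore contributes at most $C_M(n/|j|)^{\alpha-1}$. This is summable because $\alpha>2$. The part with $j=0$ and $|v|\ge v_0$ contributes at most $C_Mn^{\alpha-1}$. If $j=0$, $|v|\le v_0$ and $l\ne0$, then $d_l\ge h/2$ for small $v_0$. Altogether,

$$V_n(u)\le C_Mn^{\alpha-1}.\tag{3.5}$$

*Step 2: the pointwise limit.* Let $m(u)=h$ if $\operatorname{dist}(u,\frac12+\mathbb Z)\le h^\alpha$, and $m(u)=1$ otherwise. Then

$$|x\,\omega'(u)+y\,X(\omega(u))|\ge c\,m(u)(|x|+|y|)\qquad(x,y\in\mathbb R),\tag{3.6}$$

with $c$ independent of $M$. It suffices to check this on $[0,\frac12]$:

- On $[0,\frac1{12}]$, only $X$ has an angular component, and it has size at least $1$.
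- On $[\frac1{12},\frac12-h^\alpha]$, only $\omega'$ has a radial component, and it has size $6$.
- On the remaining interval, only $X$ has a vertical component, and it has size $h/2\pi$.

Fix $u\in(0,1)\setminus\{\frac12\}$ such that $Z(u)=1$ or $2Z(u)\notin h\mathbb Z$. This excludes finitely many points. By (3.4), for every $\varepsilon>0$ the region $|\beta|+d_l(v)\ge\varepsilon$ contributes $O_{M,\varepsilon}(n)=o(n^{\alpha-1})$. Only small $\beta$ and arbitrarily small neighbourhoods of the zeros $(l,v_*)$ of $d_l(v)$ matter.

At a zero we have $r(u+v_*)=r(u)$. Modulo $2$, this leaves four cases.

- If $u+v_*\equiv u$, then $(l,v_*)=(0,0)$.
- If $u+v_*\equiv u+1$, then $|v_*|=1$.
- If $u+v_*\equiv1-u$, then $\Psi(u)\in\pi\mathbb Z$, so $|u-\frac12|\ge\frac16$.
- If $u+v_*\equiv-u$, then $2Z(u)\in h\mathbb Z$, so $\frac16\le u\le\frac56$.

There are thus at most five zeros, and all except $(0,0)$ satisfy $|v_*|\ge\frac13$. Near each zero we have $|\beta|\ge\theta(|j|+1)/8$, apart from the diagonal part already discarded. Since $m(u+v_*)=m(u)$, linearization at $(v,\beta)=(v_*,0)$ and (3.6) give

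$$\Delta\ge c\,m(u)\big(|v-v_*|+|\beta|\big)$$

in a neighbourhood independent of $n$. Integrating in $v$ and summing over $j$ yields

$$\limsup_{n\to\infty}n^{1-\alpha}V_n(u)\le C\,m(u)^{-\alpha}.$$

By (3.5), we may integrate this bound using the reverse Fatou lemma. As $\int_0^1m^{-\alpha}\le3$, we obtain (3.3). ∎

*Proof of Theorem 1.3.* Choose $M$ with $c_1M^{\alpha-2}>C_1$. Then choose a power of two $n$ so large that Lemma 3.3 applies, and put $b=C_1n^{2\alpha-2}$.

By Lemma 3.1, $\iota$ is defined and locally constant on all of $(\mathcal K^b)^G$. It equals $0$ at the line and $1$ at $\gamma_*$. The fixed point set is therefore disconnected. Since $\mathcal K^b$ is compact and $G$ is a $2$-group, Theorem 2.3(ii) gives $\dim\check H^*(\mathcal K^b)\ge2$. ∎

## 4 Bending periodic curves into closed curves

For $\rho>0$, define

$$\Phi_\rho(x)=\big(\rho e^{x_1/\rho}\cos(x_3/\rho),\ x_2,\ \rho e^{x_1/\rho}\sin(x_3/\rho)\big).$$

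This is a covering map onto the complement of the $x_2$-axis, with deck group $2\pi\rho\,\mathbb Ze_3$. Represent $\gamma\in\mathcal K$ now by the translate with $\gamma(0)=0$, and set

$$B_N\gamma=\nu(\Phi_\rho\circ\gamma),\qquad\rho=Nh(\gamma)/2\pi .$$

**Lemma 4.1.** *The map $B_N:\mathcal K\to\mathcal Y_N$ is a homeomorphism. Given $b,\varepsilon>0$, for all sufficiently large $N$ and all $a\le b$ we have*

$$B_N(\mathcal K^a)\subset\mathcal Y_N^{a+\varepsilon},\qquad B_N^{-1}(\mathcal Y_N^a)\subset\mathcal K^{a+\varepsilon}.$$

*Proof.* Bending sends injective regular periodic curves to injective regular closed curves with $\eta(t+1)=Q\eta(t)$. It sends paths to paths and the line to $o$. So $B_N$ takes values in $\mathcal Y_N$.

Conversely, let $\eta\in\mathcal Y_N$ with $\eta(0)=(\rho,0,0)$. Its angle about the $x_2$-axis increases by exactly $2\pi/N$ in unit time, since this increment is constant on $\mathcal O_N$. Its lift through $\Phi_\rho$ starting at $0$ is therefore periodic, with $h=2\pi\rho/N$. Lifting a path from $\eta$ to $o$ shows that this curve is trivial. Scale it and reparametrize it by arc length. Since $\lambda\Phi_\rho(x)=\Phi_{\lambda\rho}(\lambda x)$, this defines a continuous inverse of $B_N$.

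For the estimates, consider a pair $\gamma$ and $\eta=\Phi_\rho\circ\gamma$, one of which belongs to $\mathcal K^b$ or $\mathcal Y_N^b$. Lemma 2.2 gives $h\ge c_b$ and $\rho\ge c_bN/2\pi$. For large $N$, the curve $\gamma$ stays in the slab $|x_1|\le2$. Both curves thus have speed $1+O_b(1/N)$, and normalizing them changes their energies by factors of the same form.

For integers $j$, we have $|\gamma(s+j)-\gamma(s)|\ge c_b|j|$. A bound of the same form holds for $\eta$ when $|j|\le N/2$. By (2.1), for large $R$ the pairs at parameter distance at least $R$ contribute at most $C_bR^{1-\alpha}$ to either energy per period.

Now fix $R$, and let $s\in[0,1]$ and $|t-s|\le R$. With $\Lambda=D\Phi_\rho(\gamma(s))=\mathrm{Id}+O_b(1/N)$, we have

$$\eta'(s)=\Lambda\gamma'(s),\qquad\eta(t)-\eta(s)=\Lambda(\gamma(t)-\gamma(s))+O_{b,R}\big(|\gamma(t)-\gamma(s)|^2/N\big).$$

Express the projections by cross products, and use (2.2) for the curve to which it applies. This gives

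$$\big|e_\eta^{1/q}-e_\gamma^{1/q}\big|\le\frac{C_{b,R}}N\Big(\min\{e_\eta,e_\gamma\}^{1/q}+|t-s|^{2-p/q}\Big).$$

The expression in parentheses is bounded in $L^q$, because $2q-p>-1$. By Minkowski's inequality, the truncated energies differ by $o(1)$, uniformly as $N\to\infty$. Choosing first $R$ and then $N$ large proves both inclusions. ∎

## 5 Finding critical points

The sets $\mathcal Y_N^b$ are compact in $C^1$, but $F$ is only lower semicontinuous in this topology. We therefore need a deformation lemma adapted to it, in the spirit of nonsmooth critical point theory [7].

**Lemma 5.1.** *Fix $N$ and $0<a<b$. Suppose that $\mathcal Y_N$ contains no critical knot with $F=a$. Then, for some $\delta\in(0,b-a)$, the inclusion $\mathcal Y_N^{a+\delta}\to\mathcal Y_N^b$ is homotopic in the $C^1$-topology to a map with values in $\mathcal Y_N^{a-\delta}$.*

*Proof. Step 1: the structure of $F$.* For $s\in\mathbb R/N\mathbb Z$ and $|w|\le N/2$, set

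$$R\eta(s,w)=|w|^{-p/q}\big(\eta(s+w)-\eta(s)-w\eta'(s)\big).$$

Writing the bracket as $w\int_0^1(\eta'(s+\lambda w)-\eta'(s))\,d\lambda$ shows that $R:W\to L^q$ is a bounded linear map. We have

$$F(\eta)=\|\mathcal A(\eta)\|_{L^q}^q,\qquad\mathcal A(\eta)=A(\eta)R\eta,$$

where $A(\eta)(s,w)$ is the linear map $x\mapsto\kappa\,\eta'(s)\times x$ with

$$\kappa^q=\frac1N\Big(\frac{\mathcal L(\eta)}N\Big)^{\alpha-2}|\eta'(s)|^{1-q}\,|\eta'(s+w)|\,\Big|\frac{\eta(s+w)-\eta(s)}w\Big|^{-p}.$$

The map $A$ is smooth from the open set of injective regular curves in $C^1$ to $L^\infty$. Hence $F$ is continuously differentiable on the knots in $W$, with

$$DF(\eta)v=q\big\langle|\mathcal A(\eta)|^{q-2}\mathcal A(\eta),\,D\mathcal A(\eta)v\big\rangle,\qquad D\mathcal A(\eta)v=A(\eta)Rv+(DA(\eta)v)R\eta .$$

The map $f\mapsto|f|^{q-2}f$ is uniformly continuous on bounded sets from $L^q$ to its dual. By Lemma 2.2, $DF$ is thus bounded and uniformly continuous on a uniform $W$-neighbourhood of $\mathcal Y_N^b$.

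Call $v$ *equivariant* if $v(t+1)=Qv(t)$. For $\eta\in\mathcal Y_N^b$, the value $DF(\eta)v$ is unchanged when $v$ is averaged over $v\mapsto Q^{-1}v(\cdot+1)$. So if $\eta$ is not critical, there is an equivariant $v\in W$ with $DF(\eta)v<0$.

*Step 2: local descent directions.* For $\eta_0\in\mathcal Y_N^a$, define an equivariant field $V_{\eta_0}$ as follows. If $F(\eta_0)<a$, let $V_{\eta_0}(\eta)=\eta_0-\eta$. If $F(\eta_0)=a$, let $V_{\eta_0}(\eta)=v$, where $v$ is equivariant and $DF(\eta_0)v<0$. We claim that

$$\limsup_{j\to\infty}DF(\eta_j)V_{\eta_0}(\eta_j)<0\tag{5.1}$$

whenever $\eta_j\in\mathcal Y_N^b$, $\eta_j\to\eta_0$ in $C^1$ and $F(\eta_j)\to a$.

Along such a sequence, $A(\eta_j)$ and $DA(\eta_j)$ converge in norm. The functions $R\eta_j$ are bounded in $L^q$ and converge pointwise, hence weakly, to $R\eta_0$.

In the first case,

$$D\mathcal A(\eta_j)(\eta_0-\eta_j)=\mathcal A(\eta_0)-\mathcal A(\eta_j)+o(1)\quad\text{in }L^q.$$

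Convexity of $\|\cdot\|^q_{L^q}$ bounds the left side of (5.1) by $F(\eta_0)-a<0$.

In the second case, $\mathcal A(\eta_j)$ converges weakly to $\mathcal A(\eta_0)$, and the norms converge. The convergence is therefore strong. Since $D\mathcal A(\eta_j)v$ converges weakly to $D\mathcal A(\eta_0)v$, we get $DF(\eta_j)v\to DF(\eta_0)v<0$. This proves (5.1).

*Step 3: the deformation.* By (5.1), each $\eta_0\in\mathcal Y^a_N$ has a $C^1$-neighbourhood and a number $\varepsilon>0$ such that $DF(\eta)V_{\eta_0}(\eta)\le-\varepsilon$ for all $\eta\in\mathcal Y_N^b$ in that neighbourhood with $|F(\eta)-a|\le\varepsilon$.

Finitely many of these neighbourhoods cover $\mathcal Y_N^a$. By compactness, they also cover $\mathcal Y_N^{a+\varepsilon}$ for a small common $\varepsilon\in(0,b-a)$. A partition of unity yields an equivariant field $V$ on $\mathcal Y_N^{a+\varepsilon}$, continuous in $C^1$ and bounded in $W$, with

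$$DF(\eta)V(\eta)\le-\varepsilon\quad\text{if }|F(\eta)-a|\le\varepsilon .$$

By Step 1, there is $\tau\in(0,1)$ such that, for $0\le t\le\tau$, the curve $\eta+tV(\eta)$ belongs to $\mathcal O_N$ and

$$F(\eta+tV(\eta))\le\begin{cases}F(\eta)-t\varepsilon/2,&\text{if }|F(\eta)-a|\le\varepsilon,\\ a-\varepsilon/2,&\text{if }F(\eta)<a-\varepsilon.\end{cases}$$

With $\delta=\tau\varepsilon/4$, the required homotopy is $\nu(\eta+tV(\eta))$ for $0\le t\le\tau$. ∎

*Proof of Theorem 1.1.* Let $b$ be as in Theorem 1.3. Choose a nonzero class $\xi_0\in\check H^*(\mathcal K^b)$ whose restriction to the straight line, viewed as a point of $\mathcal K^b$, vanishes.

Zero energy forces every chord to be tangent, so $\mathcal K^0$ consists of the line alone. Apply Theorem 2.3(i) at the levels $b$ and $0$. For a small $\varepsilon\in(0,b)$, the class $\xi_0$ extends to a class $\xi\in\check H^*(\mathcal K^{b+3\varepsilon})$ that vanishes on $\mathcal K^{2\varepsilon}$.

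For large $N$, Lemma 4.1 allows us to define

$$\xi_N=(B_N^{-1})^*\xi\in\check H^*(\mathcal Y_N^{b+2\varepsilon}).$$

It also gives $B_N^{-1}(\mathcal Y_N^\varepsilon)\subset\mathcal K^{2\varepsilon}$ and $B_N(\mathcal K^b)\subset\mathcal Y_N^{b+\varepsilon}$. The pullback of $\xi_N$ under $B_N|_{\mathcal K^b}$ is $\xi_0$. Therefore

$$\xi_N|_{\mathcal Y_N^{\varepsilon}}=0,\qquad\xi_N|_{\mathcal Y_N^{b+\varepsilon}}\ne0.\tag{5.2}$$

Set

$$a_N=\inf\{a:\xi_N|_{\mathcal Y_N^a}\ne0\}\in[\varepsilon,b+\varepsilon].$$

Suppose there were no critical knot at this level. Lemma 5.1 would deform $\mathcal Y_N^{a_N+\delta}$, inside $\mathcal Y_N^{b+2\varepsilon}$, into $\mathcal Y_N^{a_N-\delta}$, where $\xi_N$ vanishes. Then $\xi_N$ would vanish on $\mathcal Y_N^{a_N+\delta}$, contradicting the definition of $a_N$.

Hence there is a critical knot $\eta_N\in\mathcal Y_N$ with $F(\eta_N)=a_N$. It is unknotted because it belongs to $\mathcal O_N$. The curve $\gamma_N(u)=\eta_N(Nu)/N$ has length one, and

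$$\mathrm{TP}(\gamma_N)=a_NN^{\alpha-1}.$$

This proves the theorem with $c_*=\varepsilon$ and $C_*=b+\varepsilon$. These energies tend to infinity, so $\gamma_N$ is not round for large $N$, and infinitely many of the curves are pairwise non-similar. ∎

*Proof of Theorem 1.2.* Suppose that such a homotopy exists. Take $N$ so large that (5.2) holds and $F(o)\le\varepsilon$. This is possible because $F(o)=CN^{1-\alpha}$.

Scale the curves of $\mathcal Y_N^{b+\varepsilon}$ to length one and apply $H_\lambda$. Equivariance preserves their rotational symmetry, and their energy does not increase. Scaling back and applying $\nu$ gives a homotopy inside $\mathcal Y_N^{b+\varepsilon}$. It ends in the constant map with value $o$, the only round circle in $\mathcal Y_N$. Since $\xi_N$ vanishes at $o$, it vanishes on $\mathcal Y_N^{b+\varepsilon}$. This contradicts (5.2). ∎
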